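# Long-Time Error Growth of a Crank-Nicolson Scheme for the Korteweg-de Vries Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove sharp long-time error bounds for a Crank-Nicolson predictor-corrector scheme for the periodic Korteweg-de Vries (KdV) equation. For every smooth initial condition, of any size, the error is at most $C[(1+t)\Delta x^2+(1+t)^2\Delta t^2]$ up to time $c/(\Delta x^2+\Delta t)$. No Courant-Friedrichs-Lewy (CFL) restriction or non-resonance condition is needed. When $\Delta t=O(\Delta x^2)$, the error therefore grows at most linearly up to times of order $\Delta x^{-2}$. Examples show that neither power of $t$ can be lowered. For the periodic analogues of 1- and 2-soliton systems, both terms are linear.

## 1 Introduction

KdV waves keep their identity over very long times, so it is natural to ask how long a numerical solution can follow them. Bonehill and Bueno Herranz [1] solve the periodic problem with a predictor-corrector Crank-Nicolson scheme, built on an eight-point box stencil like that of Ascher and McLachlan [2]. They support it with a frozen-coefficient von Neumann analysis and observe an error of order $\Delta x^2+\Delta t^2$ in soliton tests.

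Rigorous error estimates for other KdV schemes [3–6] concern a fixed time interval. The closest, by Dwivedi and Sarkar [3], gives second order for a different Crank-Nicolson scheme with $\Delta t=O(\Delta x)$. The usual Gronwall argument produces constants exponential in $t$, which control the error only for times logarithmic in the step sizes.

Slower growth is known in special cases. For conservative methods, the leading term of the error expansion grows linearly along solitons [7] and multi-solitons [8]. For finite-dimensional integrable systems, symplectic and symmetric methods have linear error growth under a non-resonance condition [9, 10]. We know of no earlier linear bound for a KdV difference scheme that holds for arbitrary smooth data.

For the scheme of [1], unchanged, we prove

$$\|u^n-u(t_n)\|\le C\left[(1+t_n)\Delta x^2+(1+t_n)^2\Delta t^2\right],\qquad t_n\le \frac{c}{\Delta x^2+\Delta t},$$

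and show that both terms are attained. The precise statements are Theorems 1–3.

The proof has two parts. First, an exact identity for the dispersion relation of the scheme yields almost conserved energies which control every grid frequency. This uses the method of correction terms [11], which Bernier [12] applied to a Schrödinger lattice. Second, a transformation of Kodama's type [13], in the periodic form of [14], reduces the leading spatial error to a translation and a change of time scale.

## 2 Theory

### 2.1 The KdV Equation

We consider real solutions of

$$u_t=F(u)=-u_{xxx}-6uu_x,\qquad x\in\mathbb R/2\pi\mathbb Z. \tag{1}$$

Other periods and positive coefficients reduce to this case by scaling. The spatial mean is written $\langle f\rangle$, and $\|f\|_m^2=\sum(1+|k|)^{2m}|\hat f_k|^2$. A function whose $H^m$ norm is $O(a)$ is denoted $O_m(a)$. All Sobolev indices are integers.

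For each $s\ge1$, Equation 1 has a polynomial conserved quantity $\langle\frac12(\partial_x^su)^2+\cdots\rangle$, and these quantities bound Sobolev norms for all time [15, 16]. The part of degree $p$, for $2\le p\le s+2$, has a real symmetric Fourier symbol $a_p(k_1,\dots,k_p)$, which is a homogeneous polynomial of degree $2s+4-2p$. With $a_{s+3}=0$, conservation means that

$$\operatorname{Sym}\left[p\,k_p^3a_p-3(p-1)(k_{p-1}+k_p)\,a_{p-1}(k_1,\dots,k_{p-2},k_{p-1}+k_p)\right]=0 \tag{2}$$

on $\sum k_i=0$, for $3\le p\le s+3$. Here Sym is the average over permutations.

### 2.2 Exact Periodic Solutions of the KdV Equation

We use the Birkhoff coordinates $\zeta(v)=(\zeta_j)_{j\ge1}$ of $v-\langle v\rangle$. The following facts are due to Kappeler and Pöschel [16]. The complex normalisation and the reflection property are given in [17, Section 1].

**(B1)** For each $m\ge0$, the map $v\mapsto(\langle v\rangle,\zeta(v))$ is a real analytic diffeomorphism of $H^m$ onto $\mathbb R\times\ell^2_m$, where $\ell^2_m$ has squared norm $\sum j^{2m}|\zeta_j|^2$. It sends $0$ to $0$, and its derivative there is the Fourier transform. Translation by $a$ multiplies $\zeta_j$ by $e^{ija}$, and reflection conjugates $\zeta_j$.

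**(B2)** The KdV flow $S_t$ multiplies $\zeta_j$ by $e^{i(\Omega_j-6j\langle v\rangle)t}$. On $H^1$, the $\Omega_j$ are analytic functions of the actions $I_j=|\zeta_j|^2$, and $v\mapsto(\Omega_j/j^3)$ is analytic into $\ell^\infty$. The Hamiltonian $H=\langle\frac12v_x^2-v^3\rangle$ is an analytic function of the mean and the actions.

**(B3)** Near zero, $\Omega_j=j^3-6I_j/j+O(|I|^2)$.

If exactly $d$ of the $\zeta_j$ are non-zero, $v$ is smooth and is called a $d$-gap function. These are the periodic counterparts of $d$-solitons, with $d=1$ giving the cnoidal waves.

For $0\le h\le1$, the scheme will be compared with

$$v_t=Z(v)=\left(1-\tfrac{h^2}2\langle v\rangle\right)F(v)-\tfrac{h^2}2\langle v^2\rangle v_x. \tag{3}$$

Both means are conserved. The flow $S^h_t$ of Equation 3 is therefore the KdV flow at time $(1-h^2\langle v\rangle/2)t$, shifted to the right by $h^2\langle v^2\rangle t/2$. It rotates $\zeta_j$ with frequency

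$$\nu^h_j(v)=\left(1-\tfrac{h^2}2\langle v\rangle\right)(\Omega_j-6j\langle v\rangle)-\tfrac{h^2}2j\langle v^2\rangle. \tag{4}$$

Let $\sigma\ge1$ and let $v,\tilde v$ lie in a closed ball of $H^{\sigma+4}$. This ball is compact in $H^{\sigma+3}$, so the coordinates and all their rotations are bounded in $\ell^2_{\sigma+3}$. They therefore lie in a compact subset of $\ell^2_\sigma$. Analytic maps are Lipschitz on compact sets, and in particular $|\nu_j^h(v)-\nu_j^h(\tilde v)|\le Cj^3\|v-\tilde v\|_\sigma$. At time $t$, the $j$th coordinates differ by at most $|\zeta_j-\tilde\zeta_j|+C|t|j^3|\zeta_j|\|v-\tilde v\|_\sigma$. Hence

$$\|S_t^hv-S_t^h\tilde v\|_\sigma\le C(1+|t|)\|v-\tilde v\|_\sigma. \tag{5}$$

### 2.3 Numerical Method (Crank-Nicolson)

#### 2.3.1 Discretising the KdV Equation

Write

$$h=\Delta x=2\pi/N,\qquad \tau=\Delta t,\qquad t_n=n\tau,\qquad \varepsilon=h^2+\tau.$$

Throughout, $\varepsilon$ is small, and **either $N$ is odd or $\tau\ge h^4$**. This condition concerns only the mode $k=N/2$ and places no upper bound on $\tau$ in terms of $h$.

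Define

$$(\mu f)_j=\frac{f_{j+1}+f_j}2,\qquad(\delta f)_j=\frac{f_{j+1}-f_j}h,\qquad(Df)_j=-\frac{f_{j+1}-2f_j+f_{j-1}}{h^2}.$$

With $\lambda=2/h$, $\theta=k/\lambda$ and $-N/2<k\le N/2$, their symbols are $e^{i\theta}\cos\theta$, $i\lambda e^{i\theta}\sin\theta$ and $\lambda^2\sin^2\theta$. Given $u=u^n$ and a coefficient $\bar u$, the Crank-Nicolson equation for the midpoint value $w$ is

$$\mu(w-u)=\frac\tau2\left(\delta Dw-6(\mu\bar u)\,\delta w\right). \tag{6}$$

The predictor solves Equation 6 with $\bar u=u$, giving $\tilde w$. The corrector solves it with $\bar u=\tilde w$, giving $w$, and sets $u^{n+1}=2w-u$. This is the scheme of [1]. The starting vector $u^0$ consists of the grid values of $u_0$.

Grid functions are identified with their real trigonometric interpolants. The discrete and continuous Sobolev norms are uniformly equivalent. For $m\ge4$, interpolation is uniformly bounded on $H^m$ and has error $O_{m-4}(h^4\|f\|_m)$. For $m\ge1$, pointwise grid products satisfy $\|fg\|_m\lesssim\|f\|_m\|g\|_1+\|f\|_1\|g\|_m$.

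Let $\mathbb T_p$ be the torus $\{\theta\in(\mathbb R/\pi\mathbb Z)^p:\sum\theta_i=0\}$, and let $|\theta|$ be the distance to its origin. For a symbol $A$ on $\mathbb T_p$, put

$$\Lambda_p(A)(f_1,\dots,f_p)=\sum_{k_1+\dots+k_p\equiv0\ (N)}A(k/\lambda)\,\hat f_1(k_1)\cdots\hat f_p(k_p).$$

Set $k_*=1+\max|k_i|$. The two largest $|k_i|$ are comparable, and $\sum|\hat f_k|\lesssim\|f\|_1$. If $|A|\lesssim k_*^m$, the Cauchy-Schwarz inequality in the two largest frequencies gives

$$|\Lambda_p(A)(f_1,\dots,f_p)|\lesssim\sum_{i<j}\|f_i\|_{m_{ij}}\|f_j\|_{m-m_{ij}}\prod_{l\ne i,j}\|f_l\|_1 \tag{7}$$

for any choice of $0\le m_{ij}\le m$.

#### 2.3.2 Predictor-Corrector Estimates

Fix $s\ge8$ and suppose $\|u\|_s\le M$. Implicit constants depend only on $s$ and $M$.

The symbol of $\mathcal A=\mu-\frac\tau2\delta D$ has modulus comparable to $\cos\theta+\tau|k|^3$. Separating the cases $\cos\theta\ge\frac12$ and $\cos\theta<\frac12$ gives

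$$\|\mu f\|_m\le\|\mathcal Af\|_m,\qquad \tau\|f\|_{m+1}\lesssim(\tau^{2/3}+h^2)\|\mathcal Af\|_m.$$

For $\bar u$ bounded in $H^s$, the equation $\mathcal Aw+3\tau(\mu\bar u)\delta w=f$ is thus a small perturbation of $\mathcal Aw=f$. It has a unique solution, and

$$\|\mu w\|_m+\tau\|w\|_{m+1}\lesssim\|f\|_m,\qquad1\le m\le s. \tag{8}$$

When $f=\mu u$, applying $\mathcal A^{-1}$ also gives $\|w\|_s\le\|u\|_s+C(\tau^{2/3}+h^2)\|w\|_s$. Both stages are therefore well defined. The functions $\tilde w$ and $w$ have $H^s$ norm at most $2M$ and $H^{s+1}$ norm $O(1/\tau)$.

Their difference $\eta=\tilde w-w$ satisfies

$$\mathcal A\eta+3\tau(\mu\tilde w)\delta\eta=3\tau\,\mu(\tilde w-u)\,\delta\tilde w. \tag{9}$$

Equation 6 gives $\mu(\tilde w-u)=O_{s-3}(\tau)$. By the product estimate, the right side of Equation 9 is both $O_s(\tau)$ and $O_{s-3}(\tau^2)$. By Equation 8, so is $\mu\eta$.

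Put $z=w-u$, so that $u^n=w-z$ and $u^{n+1}=w+z$. Since $2(\mu w)\delta w=\delta(w^2)$, the corrector reads

$$\mu z=\frac\tau2(\delta y+r),\qquad y=Y(w)=Dw-3w^2,\qquad r=-6(\mu\eta)\delta w. \tag{10}$$

We obtain

$$\|r\|_s\lesssim\tau,\qquad\|r\|_{s-3}\lesssim\tau^2,\qquad\|z\|_s\lesssim1,\qquad\|z\|_{s-4}\lesssim\tau. \tag{11}$$

The first two bounds follow from the product estimate. For the last, use $\mu z=O_{s-3}(\tau)$ and $\cos\theta\gtrsim(1+|k|)^{-1}$ for $k\ne N/2$. The mode $N/2$, if present, contributes at most $Ch^4\|z\|_s\lesssim\tau$.

Let $P$ project onto $|k|\le1/h$. On these modes $\mu^{-1}$ is bounded, and

$$\lambda\tan\theta=k+\frac{h^2k^3}{12}+O(h^4|k|^5),\qquad\lambda^3\sin^2\theta\tan\theta=k^3+O(h^4|k|^7).$$

In particular, the dispersive term is accurate to fourth order. The remaining modes of $z$ are $O_{s-8}(\tau h^4)$ by Equation 11. Including the interpolation error in $w^2$, we find

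$$2z=\tau X(w)+\tau\mu^{-1}Pr+O_{s-8}(\tau h^4),\qquad X(w)=F(w)+\frac{h^2}4(w^2)_{xxx}, \tag{12}$$

where $X$ acts on the interpolant. As $\langle wF(w)\rangle=0$, it follows that

$$\langle(u^{n+1})^2\rangle-\langle(u^n)^2\rangle=4\langle wz\rangle=O(\tau\varepsilon). \tag{13}$$

#### 2.3.3 Three-Wave Interactions on the Grid

Represent a point of $\mathbb T_3$ by angles with sum exactly zero, and set

$$\Theta_s=\sum_{i=1}^3\sin^{2s}\theta_i\tan\theta_i,\qquad\Pi=\prod_{i=1}^3\cos\theta_i.$$

For such angles, $\sum\tan\theta_i=\prod\tan\theta_i$ and $\sum\sin2j\theta_i=-4\prod\sin j\theta_i$. The function $(1-\sin^{2s}\theta)\tan\theta$ is a finite linear combination of the functions $\sin2j\theta$, and $\sin j\theta/\sin\theta$ is smooth. Hence

$$\Theta_s=(1+q_s\Pi)\prod\tan\theta_i,$$

where $q_s$ is smooth, even and symmetric on $\mathbb T_3$, and $q_1=2$.

Also $8\Pi+1=|1+e^{2i\theta_1}+e^{-2i\theta_2}|^2\ge0$. This gives the identity

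$$\Theta_1=\kappa\tan\theta_1\tan\theta_2\tan\theta_3,\qquad\kappa=1+2\Pi\ge\tfrac34. \tag{14}$$

Thus the spatial discretisation creates no new three-wave resonances, even through aliasing. Consequently

$$B=\frac{\Theta_s}{\Theta_1}=1+\Pi\,\frac{q_s-2}{\kappa}$$

is smooth on the whole torus and equals 1 whenever some $\theta_i=\pi/2$. Comparing lowest Taylor terms in $B\Theta_1=\Theta_s$ with Equation 2 for $p=3$, and using evenness, gives $B=-a_3(\theta)+O(|\theta|^{2s})$.

#### 2.3.4 Stability Analysis of the Crank-Nicolson Scheme

Choose a smooth even cut-off $\chi$, supported in $(-1,1)$ and equal to 1 near zero. Define

$$A_2=\tfrac12\sin^{2s}\theta_1,\qquad A_3=-B,\qquad A_p=a_p(\theta)\prod_i\chi(\theta_i)\quad(p\ge4),$$

$$E(u)=\sum_{p=2}^{s+2}\lambda^{2s+4-2p}\Lambda_p(A_p)(u,\dots,u).$$

The symbol of the part of degree $p$ is $O(k_*^{2s+4-2p})$. By Equation 7 and interpolation, for $p\ge3$ this part is at most $C(\|u\|_0)\|u\|_s^{2-(p-2)/s}$. Upper bounds on $E(u)$ and $\|u\|_0$ therefore bound $\|u\|_s$, uniformly in $h$.

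We now expand $E(w+z)-E(w-z)$.

*The term linear in $z$.* Let $H_h=\lambda^2\Lambda_2(\frac12\sin^2\theta_1)-\Lambda_3(1)$. Its gradient for the inner product $(f,g)=N^{-1}\sum f_jg_j$ is $Y$. The functional $E^\flat=E-\lambda^{2s-2}H_h$ has symbols

$$A_2^\flat=\tfrac12(\sin^{2s}\theta_1-\sin^2\theta_1),\qquad A_3^\flat=1-B,\qquad A_p^\flat=A_p\quad(p\ge4).$$

All vanish at $\theta_p=\pi/2$, so $G_p=A_p^\flat/(e^{i\theta_p}\cos\theta_p)$ is smooth. Thus $dE^\flat(w)z=\mathcal G(\mu z)$, where

$$\mathcal G(f)=\sum_pp\,\lambda^{2s+4-2p}\Lambda_p(G_p)(w,\dots,w,f).$$

Equation 10 now gives

$$2\,dE(w)z=\tau\mathcal G(\delta y)+2\lambda^{2s-2}(y,z)+\tau\mathcal G(r). \tag{15}$$

Write $T_p=A_p^\flat\tan\theta_p$, extended smoothly, with $T_1=T_{s+3}=0$. Then

$$\mathcal G(\delta y)=i\sum_{p=2}^{s+3}\lambda^{2s+7-2p}\Lambda_p(M_p)(w,\dots,w),$$

$$M_p=\operatorname{Sym}\left[p\,T_p\sin^2\theta_p-3(p-1)T_{p-1}(\theta_1,\dots,\theta_{p-2},\theta_{p-1}+\theta_p)\right].$$

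Each $M_p$ is smooth, odd and symmetric. Away from the poles of the tangents, it may be computed with $A$ in place of $A^\flat$. Indeed, the contribution of $H_h$ vanishes by oddness for $p=2$, is $\Theta_1-\Theta_1$ for $p=3$, and is $9\operatorname{Sym}\tan(\theta_3+\theta_4)=0$ for $p=4$.

It follows that $M_2=0$ and $M_3=\Theta_s-B\Theta_1=0$. For $p\ge4$, the lowest possible Taylor term of $M_p$ has degree $2s+7-2p$ and vanishes by Equation 2. Oddness then gives $M_p=O(|\theta|^{2s+9-2p})$. For $p\ge5$, the scaled symbol is $O(h^2k_*^{2s})$, and Equation 7 applies.

For $p=4$, order the angles so that $|\theta_1|\ge\dots\ge|\theta_4|$. Oddness and symmetry give $M_4(\theta_1,-\theta_1,0,0)=0$. Since $\nabla M_4=O(|\theta|^{2s})$, we have $|M_4|\lesssim|\theta_1|^{2s}|\theta_3|$. This term is therefore at most $Ch^2\|w\|_s^2\|w\|_2\|w\|_1$. Altogether, $\mathcal G(\delta y)=O(h^2)$.

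Split the other two terms of Equation 15 using $P$ and $P'=1-P$. The operator $\mu^{-1}\delta P$ is skew-symmetric, so

$$2\lambda^{2s-2}(y,Pz)+\tau\mathcal G(Pr)=\tau\,dE(w)\mu^{-1}Pr=O(\tau^2).$$

On the high modes, $P'y=\delta^{-1}P'(2\mu z/\tau-r)$, and $\delta^{-1}\mu P'$ is skew-symmetric. Hence

$$\lambda^{2s-2}|(y,P'z)|=\lambda^{2s-2}|(\delta^{-1}P'r,z)|\lesssim h^3\|r\|_s\|z\|_s\lesssim h^3\tau.$$

Also $|\mathcal G(P'r)|\lesssim\|r\|_s\lesssim\tau$, because $\lambda\lesssim k_*$ on these modes. Thus $dE(w)z=O(\tau\varepsilon)$.

*Terms with at least three factors of $z$.* For $p\ge4$, use Equation 7 with $m=2s-4$. If the pair $(i,j)$ contains a factor $z$, measure that factor in $H^{s-4}$. Another factor $z$ lies outside the pair, so the term is $O(\tau^2)$. Otherwise three factors $z$ lie outside the pair, and the term is $O(\tau^3)$.

The cubic part contributes $-2\Lambda_3(b)(z,z,z)$, where $b=\lambda^{2s-2}B$. Let $Q$ project onto $|k|\le\varepsilon^{-1/2}$, so that $QP=Q$. If any frequency exceeds this cut-off, then $|b|\lesssim\varepsilon k_*^{2s}$, and these terms total $O(\tau\varepsilon)$. For the rest, define

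$$\mathcal T(f_1,f_2,f_3)=\Lambda_3(b/\kappa)(Qf_1,Qf_2,Qf_3),\qquad L=D\mu^{-1}\delta Q.$$

We have $Qz=\frac\tau2\mu^{-1}\delta Qy+O_s(\tau^2)$, and $\mu^{-1}\delta$ has symbol $i\lambda\tan\theta$. Equation 14 turns the product of three tangents into a sum:

$$\Lambda_3(b)(Qz,Qz,Qz)=-\tfrac38\tau^3\mathcal T(y,y,Ly)+O(\tau^2).$$

Collecting terms,

$$E(u^{n+1})-E(u^n)=\tfrac34\tau^3\mathcal T(y,y,Ly)+O(\tau\varepsilon). \tag{16}$$

*A correction for the time step.* Put $\Gamma(u)=\tau^2\mathcal T(Y(u),Y(u),Y(u))$. On the range of $Q$ we have $\tau k_*^2\lesssim1$, so

$$\tau^2|b/\kappa|\lesssim\tau^2k_*^{2s-2}\lesssim\tau k_*^{2s-4}. \tag{17}$$

In particular, $\Gamma=O(\tau)$ on bounded sets of $H^s$. Write $Y(w\pm z)=y'\pm\xi$, with $y'=y-3z^2$ and $\xi=Dz-6wz$. Then

$$\Gamma(u^{n+1})-\Gamma(u^n)=6\tau^2\mathcal T(y',y',\xi)+2\tau^2\mathcal T(\xi,\xi,\xi).$$

Here $\xi=O_{s-2}(1)$, $\xi=O_1(\tau)$ and $z^2=O_s(\tau)$. By Equations 7 and 17, the last term is $O(\tau^2)$, and replacing $y'$ by $y$ costs $O(\tau^2)$.

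Next, $Q\xi=\frac\tau2Ly-6Q(wz)+O_{s-2}(\tau^2)$. The term $\tau^2\mathcal T(y,y,wz)$ is also $O(\tau^2)$. For the pair $(y,y)$ in Equation 7, use the second bound of Equation 17 and $wz=O_1(\tau)$. For a pair $(y,wz)$, use the first bound and $wz=O_s(1)$. Therefore

$$\Gamma(u^{n+1})-\Gamma(u^n)=3\tau^3\mathcal T(y,y,Ly)+O(\tau^2).$$

By Equation 16, $E-\Gamma/4$ changes by $O(\tau\varepsilon)$ in one step.

*Closing the estimate.* Given $\|u^0\|_s\le M_0$, choose $M$, depending only on $s$ and $M_0$, so that $\|u\|_s\le M$ whenever $E(u)$ and $\langle u^2\rangle$ exceed their initial values by at most 1. Suppose this bound holds through step $n$. Then $\|u^{n+1}\|_s\le5M$. By the preceding estimate and Equation 13, both quantities have changed by at most $C_M(t_{n+1}\varepsilon+\tau)$ at step $n+1$. Induction proves the following.

**Proposition 1.** *For $s\ge8$ and $M_0>0$ there are $c,M,\varepsilon_0>0$ with this property. If $\|u^0\|_s\le M_0$ and $\varepsilon\le\varepsilon_0$, the scheme is uniquely solvable and $\|u^n\|_s\le M$ for all $t_n\le c/\varepsilon$.*

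#### 2.3.5 Removing the Leading Spatial Error

Let $\partial^{-1}u$ be the mean-zero primitive of $u-\langle u\rangle$, and define

$$\Psi(u)=u+h^2\Phi(u),\qquad\Phi(u)=\tfrac18u_{xx}+\tfrac1{12}u^2+\tfrac13\langle u\rangle u-\tfrac16u_x\,\partial^{-1}u. \tag{18}$$

Along a solution of Equation 1, put $\mathcal Lf=f_t+f_{xxx}+6(uf)_x$. Using $(\partial^{-1}u)_t=-u_{xx}-3u^2+3\langle u^2\rangle$, direct differentiation gives

$$\mathcal Lu=6uu_x,\qquad\mathcal Lu_{xx}=-12u_xu_{xx},\qquad\mathcal L(u^2)=6u_xu_{xx}+6u^2u_x,$$

$$\mathcal L(u_x\partial^{-1}u)=3uu_{xxx}+3u_xu_{xx}+3u^2u_x+3\langle u^2\rangle u_x-\langle u\rangle(3u_{xxx}+6uu_x).$$

Combining these,

$$\tfrac14(u^2)_{xxx}+\mathcal L\Phi=-\tfrac12\langle u\rangle F(u)-\tfrac12\langle u^2\rangle u_x.$$

Since $\mathcal L\Phi=\Phi'F-F'\Phi$, this says that on bounded sets of $H^s$,

$$\Psi'(u)X(u)=Z(\Psi(u))+O_{s-5}(h^4). \tag{19}$$

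#### 2.3.6 Local Error Analysis

Let $s\ge15$, take $t_{n+1}\le c/\varepsilon$, and put $v^n=\Psi(u^n)$. As $\Psi$ is quadratic,

$$v^{n+1}-v^n=2\Psi'(w)z,\qquad \tfrac12(v^n+v^{n+1})=\Psi(w)+O_{s-5}(h^2\tau^2).$$

Equations 11, 12 and 19 give

$$v^{n+1}-v^n=\tau Z\left(\frac{v^n+v^{n+1}}2\right)+\tau\mu^{-1}Pr+O_{s-10}\left(\tau h^2(h^2+\tau^2)\right). \tag{20}$$

The function $V(t)=S_t^hv^n$ is bounded in $H^{s-2}$, and each time derivative costs three space derivatives. Taylor's theorem gives

$$V(\tau)-v^n=\tau Z\left(\frac{v^n+V(\tau)}2\right)+O_{s-11}(\tau^3). \tag{21}$$

Subtracting, the local error $e^n=v^{n+1}-S^h_\tau v^n$ satisfies $\|e^n\|_m\lesssim\tau\|e^n\|_{m+3}+\tau\varepsilon^2$ for $1\le m\le s-11$. Starting from $e^n=O_{s-8}(\tau)$ and applying this twice yields

$$\|e^n\|_{s-14}\lesssim\tau\varepsilon^2. \tag{22}$$

For smooth data we also need the leading term. In this paragraph, remainders are measured in any fixed Sobolev norm, with $s$ chosen sufficiently large.

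The argument used for $z$ in Equation 11 gives $\eta=O_{s-8}(\tau^2)$. Equations 6 and 9 then give $\mu\eta=\frac32\tau^2F(u)u_x+O(\tau^2(h+\tau))$, and hence

$$\mu^{-1}Pr=-9\tau^2F(u)u_x^2+O(\tau^2(h+\tau)).$$

One further Taylor term shows that the remainder in Equation 21 is

$$-\tau^3\left(\tfrac1{12}V_{ttt}-\tfrac18F''(V_t,V_t)\right)+O(\tau^3\varepsilon).$$

Put $\rho=h^2+\tau^2$, and note that $\tau^2(h+\tau)\lesssim\varepsilon\rho$. Subtracting again and using Equation 22, we obtain

$$e^n=\tau^3R(v^n)+O(\tau\varepsilon\rho),\qquad R(u)=\tfrac1{12}u_{ttt}+\tfrac34(u_t^2)_x-9u_tu_x^2. \tag{23}$$

Time derivatives in $R$ are evaluated using Equation 1, so $R$ is a differential polynomial of order nine.

## 3 Results

### 3.1 General Initial Conditions

**Theorem 1.** *Let $\sigma\ge1$ and $\|u_0\|_{\sigma+14}\le M_0$, and suppose that $N$ is odd or $\tau\ge h^4$. There are $c,C,\varepsilon_0>0$, depending only on $\sigma$ and $M_0$, such that for $h^2+\tau\le\varepsilon_0$ and $t_n\le c/(h^2+\tau)$,*

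$$\|u^n-u(t_n)\|_\sigma\le C\left[(1+t_n)h^2+(1+t_n)^2\tau^2\right], \tag{24}$$

$$\|\Psi(u^n)-S^h_{t_n}\Psi(u_0)\|_\sigma\le C(1+t_n)^2(h^4+\tau^2). \tag{25}$$

*In particular, if $\tau=O(h^2)$, the error is $O((1+t_n)h^2)$ up to times of order $h^{-2}$.*

*Proof.* Apply Proposition 1 with $s=\sigma+14$. In the telescoping sum

$$v^n-S^h_{t_n}v^0=\sum_{j<n}\left(S^h_{t_n-t_{j+1}}v^{j+1}-S^h_{t_n-t_{j+1}}S^h_\tau v^j\right),$$

each term is $O_\sigma((1+t_n)\tau\varepsilon^2)$ by Equations 5 and 22. The initial interpolation error is $v^0-\Psi(u_0)=O_\sigma(h^4)$. One more use of Equation 5 proves Equation 25.

Finally,

$$u^n-v^n=O_\sigma(h^2),\qquad S_t^h\Psi(u_0)-S_t^hu_0=O_\sigma((1+t)h^2),\qquad S_t^hu_0-u(t)=O_\sigma(th^2).$$

The last bound follows from the explicit form of $S^h_t$. Since $(1+t_n)h^2\lesssim1$, Equation 24 follows. ∎

Equation 24 also bounds the time-averaged $L^2$ error measured in [1].

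Equation 25 gives a way to gain two orders in space by processing, in the sense of [10]. For $u_0\in H^{\sigma+16}$, start the scheme from $u_0-h^2\Phi(u_0)$, whose image under $\Psi$ is $u_0+O_\sigma(h^4)$. Then

$$\Psi(u^n)(x)=u\left(x-\tfrac{h^2}2\langle u_0^2\rangle t_n,\ \left(1-\tfrac{h^2}2\langle u_0\rangle\right)t_n\right)+O_\sigma\left((1+t_n)^2(h^4+\tau^2)\right).$$

The shift and the time scale are known from the initial condition, and the cost per step is unchanged.

### 3.2 1-Gap and 2-Gap Systems

Let $u_0$ be a finite-gap function, with $\zeta_j\ne0$ exactly for $j\in\mathcal J$. The functions with the same mean and actions form a torus $U(\phi)$, parametrised by $\phi_j=\arg\zeta_j$ for $j\in\mathcal J$. The exact solution has angles $\phi(t)=\phi(0)+\nu t$, where $\nu_j=\nu_j^0(u_0)$. Define

$$g_j(\phi)=d\nu_j^0(U(\phi))\,R(U(\phi)).$$

By Equation 22, one step changes the mean and the sequence $(|\zeta_j(v^n)|)_{j\ge1}$ by $O(\tau\varepsilon^2)$, in any fixed $\ell^2_m$. Let $\phi^n$ be the angles of $v^n$, lifted continuously from step to step. For $t_n\le c/\varepsilon$ we therefore have

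$$v^n=U(\phi^n)+O_m(h^2+t_n\varepsilon^2), \tag{26}$$

and this remainder is $O_m(\varepsilon)$. Take $m\ge10$. Since $S^h_\tau$ conserves $\nu_j^h$, Equations 22, 23 and 26 give

$$\begin{aligned}\phi_j^{n+1}-\phi_j^n&=\tau\nu_j^h(v^n)+O(\tau\varepsilon^2),\\ \nu_j^h(v^{n+1})-\nu_j^h(v^n)&=\tau^3g_j(\phi^n)+O(\tau\varepsilon\rho).\end{aligned} \tag{27}$$

The initial angles and frequencies differ from $\phi(0)$ and $\nu$ by $O(h^2)$.

**Theorem 2.** *If $u_0$ has at most two gaps, then for each $\sigma\ge1$ there are $c,C>0$ such that, for small $\varepsilon$,*

$$\|u^n-u(t_n)\|_\sigma\le C(1+t_n)(h^2+\tau^2),\qquad t_n\le c/(h^2+\tau).$$

*Proof.* The frequencies are invariant under translation and reflection, while $R$ commutes with translation and anticommutes with reflection. Thus $g_j$ is translation invariant and odd in $\phi$. With at most one gap, this forces $g_j=0$.

With $\mathcal J=\{j_1,j_2\}$, the function $g_j$ is an odd function of the single angle $\ell\cdot\phi$, where $\ell=(j_2,-j_1)/\gcd(j_1,j_2)$. If $\ell\cdot\nu\ne0$, integration gives a smooth periodic $\psi_j$ with $g_j=\nu\cdot\nabla\psi_j$. If $\ell\cdot\nu=0$, every $U(\phi)$ is a travelling wave. Its profile solves an equation $U''+3U^2-aU=\text{const}$ and is even about a critical point, so again $g_j=0$. In every case a suitable $\psi_j$ exists.

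By Equations 26 and 27, $\phi^{n+1}-\phi^n=\tau\nu+O(\tau\varepsilon)$. Hence

$$\tau g_j(\phi^n)=\psi_j(\phi^{n+1})-\psi_j(\phi^n)+O(\tau\varepsilon).$$

The second line of Equation 27 now telescopes to $\nu_j^h(v^n)-\nu_j=O(\rho+t_n\varepsilon\rho)=O(\rho)$. Since $\varepsilon^2\lesssim\rho$, the first line gives $\phi^n-\phi(t_n)=O((1+t_n)\rho)$. Equation 26 completes the proof. ∎

### 3.3 Comparing Spatial and Temporal Errors

**Theorem 3.** *Neither power of $t_n$ in Equation 24 can be lowered. For each statement below there are a smooth $u_0$ and constants $T_0,c_1,c_2>0$ such that it holds for all sufficiently small $\varepsilon$.*

*(a) If $\tau\le h^2$, then $\|u^n-u(t_n)\|_0\ge c_1t_nh^2$ for $T_0\le t_n\le c_2/h^2$.*

*(b) If $h\le\tau$, then $\|u^n-u(t_n)\|_0\ge c_1t_n^2\tau^2$ for $T_0\le t_n\le c_2/\tau$.*

In both cases the error reaches order one on the time scale of Theorem 1.

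*Proof.* By (B1), each $\zeta_j$ is Lipschitz in $L^2$ on bounded sets of $H^1$. It suffices to bound the error in one coordinate from below.

(a) Take $u_0=1+a\cos x$. By analyticity,

$$\nu_1^h(\Psi(u_0))-\nu_1^0(u_0)=\beta(a)h^2+O(h^4),$$

with $\beta$ continuous. At $a=0$ we have $\Psi(1)=1+\frac5{12}h^2$ and $\Omega_1=1$, so Equation 4 gives $\beta(0)=-\frac12$. Fix a small $a\ne0$ for which $\beta(a)\neq0$ and $\zeta_1(u_0)\ne0$. Equation 25 gives

$$\zeta_1(u^n)=e^{i\beta(a)h^2t_n}\zeta_1(u(t_n))+O\left(h^2+(1+t_n)^2h^4\right).$$

The claim follows for $T_0$ large and $c_2$ small.

(b) We use the five-wave resonance

$$1+5+9=7+8,\qquad1^3+5^3+9^3=7^3+8^3.$$

Take mean zero and $\mathcal J=\{1,5,7,8,9\}$, and define $\ell$ by $\ell\cdot\phi=\phi_1+\phi_5+\phi_9-\phi_7-\phi_8$. Set $|\zeta_j|=a$ for $j\in\mathcal J\setminus\{8\}$, and $|\zeta_8|=\gamma a$. By (B3),

$$\ell\cdot\Omega=-6a^2\left(1+\tfrac15+\tfrac19-\tfrac17-\tfrac{\gamma^2}8\right)+O(a^4).$$

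For small $a$, this changes sign between $\gamma=1$ and $\gamma=4$. Choose $\gamma$ so that it vanishes.

By (B1), $U(\phi)=2\sum|\zeta_j|\cos(jx+\phi_j)+O_2(a^2)$. The Fourier coefficient of $\phi\mapsto\langle U_x^5\rangle$ at $\ell$ therefore has modulus

$$5!\prod_{j\in\mathcal J}j|\zeta_j|+O(a^6),$$

which is non-zero for small $a$. Time averaging preserves this coefficient, because $\ell\cdot\Omega=0$. We may thus choose $\phi(0)$ so that $\langle u_x^5\rangle$ has non-zero time average.

Appendix A shows that, along every smooth periodic KdV solution, $\langle R\rangle$ and $dH(u)R+\frac92\langle u_x^5\rangle$ are time derivatives of bounded quantities. Hence $\langle R\rangle$ averages to zero, while $dH(u)R$ does not.

On the torus, $dI_i=0$ for $i\notin\mathcal J$. By (B2), the time averages $\alpha_i$ of $dI_i(u)R$, for $i\in\mathcal J$, cannot all vanish. The time average of $g_j$ is

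$$\bar g_j=\sum_{i\in\mathcal J}\frac{\partial\Omega_j}{\partial I_i}\alpha_i.$$

This matrix is invertible for small $a$ by (B3), so some $\bar g_j\ne0$. Fix such an $a$ and $j$.

Since $h\le\tau$, we have $\varepsilon\asymp\tau$ and $\rho\asymp\tau^2$. Summing Equation 27 twice first gives $\phi^n-\phi(t_n)=O((1+t_n)^2\tau^2)$. Inserting this bound into $g_j(\phi^n)$ and repeating the summation gives

$$\phi_j^n-\phi_j(t_n)=\tau^2\int_0^{t_n}(t_n-t)\,g_j(\phi(t))\,dt+O\left((1+t_n)\tau^2+(1+t_n)^4\tau^4\right).$$

The integral is $\frac12t_n^2(\bar g_j+o(1))$ as $t_n\to\infty$. For $T_0$ large and $c_2$ small, the phase error therefore has modulus between $\frac14|\bar g_j|t_n^2\tau^2$ and 1. The modulus of $\zeta_j(v^n)$ stays bounded away from zero by Equation 26, and $u^n-v^n=O_0(\tau^2)$. This proves the claim. ∎

## 4 Conclusions and Extensions

The Crank-Nicolson predictor-corrector scheme is non-linearly stable for times of order $(\Delta x^2+\Delta t)^{-1}$ for all smooth periodic data. Its spatial error grows at most linearly, because the leading spatial truncation error can be transformed into an integrable correction. Its temporal error grows at most linearly for 1- and 2-gap systems, but a five-wave resonance can make it quadratic. Tests on 1- and 2-gap solutions can therefore overstate the long-time accuracy of the scheme. Choosing $\Delta t=O(\Delta x^2)$ restores linear growth for every smooth initial condition.

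The constants depend on the period and the size of the data, and the regularity assumption has not been optimised. The example in Theorem 3(b) uses the predictor-corrector term in $R$, so it does not decide whether the fully implicit scheme also has quadratic growth. That question, and the corresponding estimates on the whole line, are natural extensions.

## Appendix A: Drift Coefficients

Let $u$ be a smooth periodic solution of Equation 1. In this appendix, write $u_j=\partial_x^ju$, and write $f\simeq g$ when $f-g$ is the time derivative of the mean of a differential polynomial in $u$. Such means are bounded for all time. The identities below follow from Equation 1 and integration by parts.

For the mean,

$$\langle R\rangle=-9\langle u_tu_1^2\rangle=-18\langle u_1u_2^2\rangle+54\langle uu_1^3\rangle.$$

Since $\frac d{dt}\langle u_2^2\rangle=-30\langle u_1u_2^2\rangle$ and $\frac d{dt}\langle u^4\rangle=-12\langle uu_1^3\rangle$, we have $\langle R\rangle\simeq0$.

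For the Hamiltonian, put $y=-u_2-3u^2$, so that $u_t=y_x$ and $dH(u)R=\langle yR\rangle$. As $\langle y_tu_{tt}\rangle=\langle y_ty_{xt}\rangle=0$,

$$\langle yu_{ttt}\rangle=\frac d{dt}\langle yu_{tt}\rangle,\qquad\langle y(u_t^2)_x\rangle=-\langle u_t^3\rangle=\frac16\frac d{dt}\langle u_{xt}^2-6uu_t^2\rangle.$$

Only the predictor-corrector term remains:

$$dH(u)R\simeq9\langle y^2u_1u_2\rangle=9\left(\langle u_1u_2^3\rangle+6\langle u^2u_1u_2^2\rangle-18\langle u^3u_1^3\rangle\right).$$

Now

$$\begin{aligned}\frac d{dt}\langle u^6\rangle&=-60\langle u^3u_1^3\rangle,\\ \frac d{dt}\langle u_1^4\rangle&=-12\langle u_1u_2^3\rangle-18\langle u_1^5\rangle,\\ \frac d{dt}\langle u^3u_1^2\rangle&=\tfrac32\langle u_1^5\rangle-9\langle u^2u_1u_2^2\rangle-6\langle u^3u_1^3\rangle.\end{aligned}$$

Thus $\langle u^3u_1^3\rangle\simeq0$, $\langle u_1u_2^3\rangle\simeq-\frac32\langle u_1^5\rangle$ and $\langle u^2u_1u_2^2\rangle\simeq\frac16\langle u_1^5\rangle$. Substitution gives

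$$dH(u)R\simeq-\tfrac92\langle u_x^5\rangle.$$
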